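\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Two nonlocal boxes simulate all quantum correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to measure quantum nonlocality is to count the Popescu--Rohrlich (PR) boxes that classical players need in order to reproduce it. Cerf, Gisin, Massar, and Popescu showed that one box simulates projective measurements on a maximally entangled pair of qubits. For traceless two-outcome measurements on maximally entangled states of arbitrary dimension, Kaplan, Kerenidis, Laplante, and Roland showed that three boxes suffice. V\'ertesi and Bene showed that one does not, and asked in 2009 whether two are enough.

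We show that they are. Players who hold unit vectors $a$ and $b$ of any dimension can use shared randomness and two PR boxes to output signs whose correlation is exactly $\ip ab$. Thus the cost of simulating all bipartite quantum correlators is exactly two boxes.
\end{abstract}

\section{Introduction}
By Bell's theorem \cite{Bell64}, shared randomness cannot reproduce the statistics of measurements on entangled states. To say by how much it fails, one gives classical players an additional resource and asks how much of it they need. The usual choices are communication \cite{BCT99} and the \emph{PR box} of Popescu and Rohrlich \cite{PR94}. A PR box takes a bit from Alice and a bit from Bob, and returns to each a uniformly random bit, so that the XOR of the outputs is the AND of the inputs. One bit of communication simulates a box, but a box, like entanglement, transmits no information.

We study the cost of simulating \emph{correlators}, the expectations of products of two $\pm1$-valued observables. Tsirelson \cite{Tsi87} showed that this is the following geometric problem. Alice receives a unit vector $a\in\R^n$, Bob receives a unit vector $b\in\R^n$, and they must output signs $A,B$ with $\E[AB]=\ip ab$. For $n=3$, which corresponds to a maximally entangled pair of qubits, Toner and Bacon \cite{TB03} gave a protocol with one bit of communication, and Cerf et al.\ \cite{CGMP05} replaced the bit by one box. Regev and Toner \cite{RT09} showed that two bits suffice for every $n$. Kaplan et al.\ \cite{KKLR09} converted their protocol into one with three boxes, which has remained the best upper bound.

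In the other direction, V\'ertesi and Bene \cite{VB09} proved that for $n\ge5$ there is no protocol with one bit, and hence none with one box. This determined the number of bits, and they asked whether the number of boxes is two or three. The difficulty is that a two-bit message lets Alice select any of four answers prepared by Bob, while two boxes used in the standard way allow this only if the product of the four answers is fixed in advance. The protocol of Regev and Toner does not obey this constraint. We show that two boxes are nevertheless enough.

\begin{restatable}{theorem}{mainthm}\label{main}
For every $n$ there is a protocol with shared randomness, two PR boxes used in parallel, and no communication, whose outputs $A,B\in\{\pm1\}$ are uniformly distributed and satisfy $\E[AB]=\ip ab$ for all unit vectors $a,b\in\R^n$.
\end{restatable}

If $\psi$ purifies a bipartite state and $\mathbf A,\mathbf B$ are $\pm1$-valued observables on its two parts, then their correlator is the real inner product of the unit vectors $\mathbf A\psi$ and $\mathbf B\psi$. Traceless observables on a maximally entangled state have uniform marginals, so their correlator determines their joint distribution. Together with the lower bound of \cite{VB09}, this gives the following.

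\begin{corollary}
Two PR boxes and shared randomness exactly simulate the correlators of all two-outcome projective measurements on any finite-dimensional bipartite state. For traceless measurements on a maximally entangled state they simulate the whole output distribution. One box does not suffice, already in local dimension four.
\end{corollary}

The restriction in the second statement is necessary. De Gois, Santos, and Vieira \cite{GSV26} recently showed that general two-outcome measurements on a maximally entangled state of local dimension four cannot be simulated with finite one-way communication, which rules out any finite number of boxes. For a fixed two-qubit state, finitely many boxes do suffice \cite{TWB26}.

The proof uses the framework of Regev and Toner, which builds on Krivine's proof of Grothendieck's inequality \cite{Kri79}. The players project their vectors randomly to a constant dimension and run a simple protocol there. The resulting correlation is a power series in $\ip ab$. If it equals $1$ when $a=b$ and its nonlinear coefficients are all nonpositive, then preprocessing by tensor powers makes it exact. We obtain such a series by mixing two protocols. In the first, the players round to two different cross-polytopes in $\R^4$. Every coefficient then has the right sign except the cubic one, which is about $0.0034$. In the second, they work in $\R^3$ and misalign their coordinate frames with a probability that grows with $\ip ab^2$. This makes the cubic coefficient negative and causes no error when $a=b$.

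Both protocols let Alice select the largest of several random projections, an idea used for two projections by Degorre, Laplante, and Roland \cite{DLR05}. Mixtures of protocols appear in \cite{RT09}, and Braverman et al.\ \cite{BMMN13} mixed in a nonlinearly perturbed rounding rule to improve Krivine's bound.

\section{Preliminaries}
We use the boxes only through the inner product protocol of van Dam \cite{vD05}. Let
\[
\mathcal U=\{\pm e_1,\dots,\pm e_4\},\qquad \mathcal V=\{v\in\{\pm1\}^4: v_1v_2v_3v_4=1\}.
\]

\begin{lemma}[cf.\ \cite{vD05,KKLR09}]\label{boxes}
If Alice holds $u\in\mathcal U$ and Bob holds $v\in\mathcal V$, then with two parallel PR boxes they can output uniformly distributed signs whose product is $\ip uv$.
\end{lemma}
\begin{proof}
Index the coordinates by $\mathbb F_2^2$. Then $u=\epsilon e_i$ and $v_k=\epsilon'(-1)^{k\cdot j}$ for some signs $\epsilon,\epsilon'$ and $i,j\in\mathbb F_2^2$. The players feed the bits of $i$ and $j$ to the boxes, and multiply $\epsilon$ and $\epsilon'$ by the parities of their respective outputs.
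\end{proof}

\subsection{Schemes}
Call a real power series $f(\rho)=\sum_k f_k\rho^k$ \emph{admissible} if $\sum_k|f_k|\le1$. Following Krivine \cite{Kri79}, the players can use shared independent standard Gaussian tensors $G_k$ and scalars $G,G'$ to compute
\[
X=\sum_k\sqrt{|f_k|}\,\ip{G_k}{a^{\otimes k}}+\delta G,\qquad
Y=\sum_k\sgn(f_k)\sqrt{|f_k|}\,\ip{G_k}{b^{\otimes k}}+\delta G',
\]
where $\delta^2=1-\sum_k|f_k|$. These are standard Gaussians with correlation $f(\ip ab)$.

\begin{definition}
A \emph{scheme} is a protocol in which the players use their inputs only to generate finitely many independent pairs of this form, locally choose $u\in\mathcal U$ and $v\in\mathcal V$, possibly using further shared randomness, and apply Lemma~\ref{boxes}. Its \emph{correlation function} is $\E[AB]$, as a function of $\rho=\ip ab$.
\end{definition}

Correlation functions of schemes are closed under convex combinations. They are also closed under $h\mapsto h\circ f$ for admissible $f$, because a composition of admissible series is admissible. We include a short proof of the criterion of Regev and Toner.

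\begin{lemma}[\cite{RT09}]\label{invert}
Suppose that a scheme has correlation function $h(\rho)=\sum_{k\ge1}c_k\rho^k$ on $[-1,1]$, with $h(1)=1$ and $c_k\le0$ for all $k\ge2$. Then some scheme has correlation function $\rho$.
\end{lemma}
\begin{proof}
We have $c_1=1+\sum_{k\ge2}|c_k|$. Hence the map $f\mapsto(\rho+\sum_{k\ge2}|c_k|f^k)/c_1$ preserves the admissible series with nonnegative coefficients, and is coefficientwise monotone on them. Its iterates starting from $0$ increase to an admissible fixed point $f$, and $h(f(\rho))=\rho$.
\end{proof}

\subsection{Gaussian notation}
Throughout, $t=\rho^2$ and $\sigma=\sqrt{1-t}$. For an even function $F$ of $\rho$, we write $F_m$ for its coefficient of $t^m$. Let $g$ be a standard Gaussian and set
\[
\omega_k=\frac{(\E|g|^k)^2}{k!}=\frac2\pi\int_0^{\pi/2}\sin^k\theta\,d\theta,
\qquad
\lambda_m=\frac{\omega_{2m-2}}{2m}=\frac{\omega_{2m}}{2m-1}=\frac{\mathrm B(\frac32,m-\frac12)}{\pi},
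\]
where $\mathrm B$ is the beta function. The sequence $\omega_k$ is decreasing and log-convex, and $1/\sigma=\sum_m\omega_{2m}t^m$. We measure coefficients against $\lambda_m$. Note that $\lambda_2=1/8$, $\lambda_3=1/16$, $\lambda_4=5/128$, and $\lambda_{m+1}\ge\lambda_m/2$ for $m\ge2$.

The letters $x,y$ denote standard Gaussian vectors in $\R^d$ with $\E[xy^T]=\rho I$. The players generate them by taking $f(\rho)=\rho$. We use three standard facts. For $d=1$ we have $\E[\sgn x\sgn y]=\frac2\pi\arcsin\rho$. For bounded $F,G$, the Hermite expansion represents $\E[F(x)G(y)]$ by an absolutely convergent power series on $[-1,1]$. Finally, for $|\rho|<1$,
\begin{equation}\label{price}
\frac{d}{d\rho}\E[F(x)G(y)]=\E\ip{\nabla F(x)}{\nabla G(y)},
\end{equation}
with derivatives in the sense of distributions.

Let $\gamma$ be the standard Gaussian measure. For functions $F,G$ on $\R^d$ define
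\begin{equation}\label{bracket}
[F,G]=\iint F(z)G(z')e^{\rho\ip z{z'}}d\gamma(z)\,d\gamma(z')
=\sum_{I}\frac{\rho^{|I|}}{I!}\int Fz^I d\gamma\int Gz^I d\gamma,
\end{equation}
where $I$ ranges over multi-indices. For even nonnegative $F,G$, the coefficients of $[F,G]$ are nonnegative and increase with $F$ and $G$. A change of variables gives
\begin{equation}\label{scale}
\E[F(x/\sigma)G(y/\sigma)]=\sigma^d\,[F,G].
\end{equation}

\section{Main Result}
We construct two schemes whose correlation functions $h$ and $\tilde h$ are odd and equal $1$ at $\rho=1$. Writing $h'=\sum_m d_mt^m$ and $\tilde h'=\sum_m\tilde d_mt^m$, we bound $d_m$ and $\tilde d_m$ from above for every $m\ge1$. We then apply Lemma~\ref{invert} to a mixture. Every decimal below is the value of a stated closed form or of at most eleven steps of a stated recurrence.

\subsection{Rounding in four dimensions}
In the first scheme $x,y\in\R^4$. Alice chooses $u\in\mathcal U$ maximizing $\ip ux$, and Bob chooses $v\in\mathcal V$ maximizing $\ip vy$. Thus $u$ records the position and sign of the largest coordinate of $x$ in absolute value. The vector $v$ is the sign vector of $y$, with the sign of the smallest coordinate reversed if the parity requires it. When $x=y$ we have $\ip uv=1$ almost surely, so $h(1)=1$.

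\begin{proposition}\label{first}
We have $d_1\le0.0102$, $d_2\le-0.899\lambda_2$, and $d_m\le-1.1\lambda_m$ for all $m\ge3$.
\end{proposition}

We first reduce the problem to dimensions two and three. Define cones in $\R^3$ and functions on $\R^2$ by
\begin{align*}
C&=\{z:|z_1|\ge|z_2|+|z_3|\},& w(z)&=\Pr\big[|g|\le|z_1|-|z_2|\big],\\
C'&=\{z:|z_2|\ge|z_1|+|z_3|\},& \bar w(z)&=\Pr\big[|g|\ge|z_1|+|z_2|\big].
\end{align*}
Let $q=\gamma(C)$ and $P(\rho)=\Pr[x\in C,\ y\in C']$, and set
\[
S=P/\sigma=(1-t)[\one_C,\one_{C'}],\qquad Q=(1-t)[w,w],\qquad N=(1-t)[w,\bar w].
\]

\begin{lemma}\label{rec}
We have $d_0=72q^2/\pi$ and, for $m\ge1$,
\[
d_m=\frac{2m-1}{8m}\,d_{m-1}+\frac6\pi\,(3S_m-Q_m-2N_m).
\]
\end{lemma}
\begin{proof}
Let $\Phi(x)=\max_{u\in\mathcal U}\ip ux$ and $\Psi(y)=\max_{v\in\mathcal V}\ip vy$, so that $h=\E\ip{\nabla\Phi(x)}{\nabla\Psi(y)}$. Write $\E[\Phi(x)\Psi(y)]=\sum_kK_k\rho^k$. By \eqref{price}, $d_{m-1}=2m(2m-1)K_{2m}$. The operator $x\cdot\nabla-\Delta$ multiplies the Hermite component of degree $k$ by $k$, and $x\cdot\nabla$ fixes $\Phi$ and $\Psi$. Hence $L=\E[\Delta\Phi(x)\Delta\Psi(y)]$ satisfies
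\begin{equation}\label{lap}
L_m=(2m-1)^2K_{2m}=\frac{2m-1}{2m}\,d_{m-1}.
\end{equation}

Let $\alpha,\beta$ range over the twelve roots $e_i\pm e_j$, $i<j$. Across a wall between two regions of linearity, $\nabla\Phi$ jumps by a root and $\nabla\Psi$ by twice a root, up to sign. The Hessians are therefore $\sum_\alpha\alpha\alpha^T\mu_\alpha$ and $2\sum_\beta\beta\beta^T\nu_\beta$, where $\mu_\alpha$ is $\delta(\ip\alpha x)$ restricted to the walls of $\Phi$ in $\alpha^\perp$, and $\nu_\beta$ is defined likewise for $\Psi$. With $T_{\alpha\beta}=2\E[\mu_\alpha(x)\nu_\beta(y)]$ we get
\[
h'=\sum_{\alpha,\beta}\ip\alpha\beta^2T_{\alpha\beta},\qquad L=4\sum_{\alpha,\beta}T_{\alpha\beta}.
\]
For fixed $\alpha$, the value of $\ip\alpha\beta^2$ is $4$ once, $1$ eight times, and $0$ three times. Permutations and even sign changes preserve $\mathcal U$ and $\mathcal V$ and act transitively on the roots up to sign. So, for any one $\alpha$,
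\begin{equation}\label{cancel}
h'-L/4=12\Big(3T_{\alpha\alpha}-\sum_{\beta\perp\alpha}T_{\alpha\beta}\Big).
\end{equation}

Take $\alpha=e_1-e_2$. Use the orthonormal coordinates $\xi_{11},\xi_{12}=(x_1\mp x_2)/\sqrt2$ and $\xi_{21},\xi_{22}=(x_3\mp x_4)/\sqrt2$, and the same coordinates $\eta_{ij}$ for $y$. The axes are $\alpha$ and the three roots orthogonal to it, and
\[
\Phi=\tfrac1{\sqrt2}\max_i(|\xi_{i1}|+|\xi_{i2}|),\qquad \Psi=\sqrt2\max_j(|\eta_{1j}|+|\eta_{2j}|).
\]
If $\beta$ is the axis of $\eta_{ij}$, then $T_{\alpha\beta}$ is the density of $(\xi_{11},\eta_{ij})$ at $(0,0)$ times the conditional probability that row $1$ of $\xi$ and column $j$ of $\eta$ attain these maxima.

For $ij=11$ the density is $1/(2\pi\sigma)$ and the probability is $P$. Otherwise the density is $1/(2\pi)$, and conditionally $\xi_{ij}$ and $\eta_{11}$ have variance $\sigma^2$ and are independent of each other and of the remaining coordinates. We integrate them out and apply \eqref{scale} with $d=2$. For $ij=22$ the events are $|\xi_{22}|\le|\xi_{12}|-|\xi_{21}|$ and $|\eta_{11}|\le|\eta_{12}|-|\eta_{21}|$, and the probability is $Q$. For $ij=12$ they are $|\xi_{12}|\ge|\xi_{22}|+|\xi_{21}|$ and $|\eta_{11}|\le|\eta_{22}|-|\eta_{21}|$, and the probability is $N$. The case $ij=21$ is symmetric to this one.

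Thus \eqref{cancel} equals $\frac6\pi(3S-Q-2N)$, and \eqref{lap} gives the recurrence. At $\rho=0$ every $T_{\alpha\beta}$ equals $q^2/(2\pi)$, which gives $d_0$.
\end{proof}

Let $n_1,\dots,n_4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ divided by $\sqrt3$, and let $s_i(z)=\sgn\ip{n_i}z$. The $n_i$ sum to zero, so almost everywhere the $s_i$ are not all equal, and
\begin{equation}\label{lunes}
\one_C=-\tfrac14(s_1+s_2)(s_3+s_4),\qquad \one_{C'}=-\tfrac14(s_1+s_3)(s_2+s_4).
\end{equation}
In particular $q=\frac2\pi\arcsin\frac13=0.2163469\ldots$

\begin{lemma}\label{low}
We have $d_1=0.01016\ldots$ and $d_2=-0.1124\ldots$. Moreover $-2N_3\le0.25\lambda_3$, and $-2N_m\le0.21\lambda_m$ for $m\ge4$.
\end{lemma}
\begin{proof}
Let $D[f]=\int f(|z_1|,|z_2|,|z_3|)\,\delta(|z_1|-|z_2|-|z_3|)\,d\gamma$. For $f$ homogeneous of degree $2k+1$, polar coordinates on the eight faces of $C$ give
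\[
D[f]=\frac{2\,(2k+1)!!}{\pi\sqrt3}\int_{-\pi/6}^{\pi/6}
f\Big(\sqrt{\tfrac23}\big(\cos\theta,\ \sin(\tfrac\pi6+\theta),\ \sin(\tfrac\pi6-\theta)\big)\Big)\,d\theta.
\]
With $s=\sqrt2/\pi$, this yields $D[z_1]=2s/3$, $D[z_1^3]=11s/9$, and $D[z_2^3]=5s/18$. Let $M_{ijk}=\int_Cz_1^{2i}z_2^{2j}z_3^{2k}d\gamma$, which is symmetric in $j,k$. Integration by parts gives
\[
M_{100}=q+D[z_1],\qquad M_{200}=3M_{100}+D[z_1^3],\qquad M_{020}=3M_{010}-D[z_2^3].
\]
Since $C$ is a cone, inserting a factor $|z|^2$ multiplies $M_{ijk}$ by $2(i+j+k)+3$. Therefore
\begin{align*}
M_{100}&=q+\tfrac23s,& M_{200}&=3q+\tfrac{29}9s,& M_{110}&=q+\tfrac1{18}s,\\
M_{010}&=q-\tfrac13s,& M_{020}&=3q-\tfrac{23}{18}s,& M_{011}&=q-\tfrac49s.
\end{align*}
The nonzero moments of $\one_{C'}$, $w$, and $\bar w$ are $M_{jik}$, $M_{ij0}$, and $M_{0ij}$. So \eqref{bracket} gives the following coefficients, rounded to six places.
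\[
\begin{array}{c|ccc}
m&[\one_C,\one_{C'}]_m&[w,w]_m&[w,\bar w]_m\\\hline
0&0.046806&0.046806&0.046806\\
1&0.036435&0.135559&0.019316\\
2&0.029674&0.198462&0.007669
\end{array}
\]
Lemma~\ref{rec} now gives $d_1=18q^2/\pi-8/\pi^3$ and the stated value of $d_2$.

Next, $-2N_m\le2[w,\bar w]_{m-1}$, and for $m=3$ the table gives the claim. Since $w(z_1,z_2)+w(z_2,z_1)\le1$ and $\bar w$ is symmetric,
\[
2[w,\bar w]_m\le W_m:=[1,\bar w]_m=\frac1{2^mm!}\int_C(z_2^2+z_3^2)^m\,d\gamma.
\]
On $C$ we have $z_2^2+z_3^2\le|z|^2/2$, so $W_m\to0$. Integration by parts in $(z_2,z_3)$ gives
\[
W_m-W_{m+1}=\frac{D[z_1(z_2^2+z_3^2)^m]}{2^{m+1}(m+1)!}
=\frac{2s}3\,\omega_{2m+2}\int_{-1/2}^{1/2}\Big(\frac{1+2r^2}3\Big)^mdr.
\]
These differences at least halve at each step, and hence so does $W_m$. From $W_0=q$ we get $W_3=0.00811\ldots<0.21\lambda_4$. Thus $W_{m-1}\le0.21\lambda_m$ for all $m\ge4$.
\end{proof}

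\begin{lemma}\label{Qbound}
For $m\ge3$ we have $Q_m\ge0.52\lambda_m$.
\end{lemma}
\begin{proof}
Differentiating $Q=\E[w(x/\sigma)w(y/\sigma)]$ and using \eqref{price} and \eqref{scale}, we find in any orthonormal coordinates $z=(p,r)$ that
\begin{equation}\label{Qprime}
Q'=[\partial_pw,\partial_pw]+[\partial_rw,\partial_rw]+2\rho\,[z\cdot\nabla w,\,w].
\end{equation}
Take $p,r=(z_1\pm z_2)/\sqrt2$. Then $w=\erf(\min(|p|,|r|))$ if $pr>0$, and $w=0$ otherwise. Expand \eqref{Qprime} by \eqref{bracket}. Every term is nonnegative: those of the first two brackets are squares, and all moments of $w$ and $z\cdot\nabla w$ are nonnegative.

In the coefficient of $\rho^{2m-1}$, keep only the monomials $p^jr^k$ with $j\le1$ in the first and third brackets, and their mirror images in the second and third. Let $X_k$ be independent variables with densities proportional to $r^ke^{-r^2/2}$ on $r>0$, and put
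\[
A_{j,k}=\E[\erf'(X_j);X_j<X_k],\quad B_{j,k}=\E[X_j\erf'(X_j);X_j<X_k],\quad E_k=\E\erf(X_k).
\]
Using $\erf(\min(p,r))\ge\erf(p)\erf(r)$ for $p,r>0$, we obtain
\[
2mQ_m\ge\sum_{j=0}^1\omega_j\Big(\tfrac12\omega_{2m-1-j}A_{j,2m-1-j}^2+\omega_{2m-2-j}B_{j,2m-2-j}E_jE_{2m-2-j}\Big).
\]
The quantities $A_{j,k},B_{j,k},E_k$ increase with $k$, since $X_k$ increases stochastically. So it suffices to evaluate them at $m=3$. Let $I_{j,k}(\theta)=\int_0^\theta\sin^j\cos^k\big/\int_0^{\pi/2}\sin^j\cos^k$. Polar coordinates give
\[
A_{j,k}=\frac{2I_{j,k}(\pi/3)}{\sqrt{3^{j+1}\pi}},\qquad
B_{j,k}=\frac{2\,\E[X_j]\,I_{j+1,k}(\pi/3)}{\sqrt{3^{j+2}\pi}},\qquad
E_k=I_{0,k}(\arctan\sqrt2).
\]
Hence $A_{0,5}>0.647$, $A_{1,4}>0.364$, $B_{0,4}>0.290$, $B_{1,3}>0.243$, and $E_0>0.608$, $E_1>0.816$, $E_3>0.952$, $E_4>0.974$. Also $\omega_1=2/\pi$, $\omega_{2m-3}\ge\omega_{2m-2}$, and $\omega_{2m-1}/\omega_{2m-2}\ge\omega_5/\omega_4>0.905$. It follows that
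\[
2mQ_m\ge(0.189+0.171+0.042+0.120)\,\omega_{2m-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Sbound}
For $m\ge3$ we have $S_m\le-0.045\lambda_m$.
\end{lemma}
\begin{proof}
We compute $P'$ in closed form and then use a contour integral. Let $K_{ij,kl}=\E[s_i(x)s_j(x)s_k(y)s_l(y)]$. By \eqref{lunes} and tetrahedral symmetry,
\[
8P=K_{12,12}+K_{12,34}+6K_{12,13}.
\]
Put $X_i=\ip{n_i}x$ and $Y_i=\ip{n_i}y$. By \eqref{price}, the derivative of $K_{ij,kl}$ has one term for each choice of one of its two $X$'s and one of its two $Y$'s. The term is $4c\arcsin(r)/(\pi^2\sqrt{1-c^2t})$. Here $c\in\{1,-\frac13\}$ is the inner product of the chosen normals, and $r$ is the correlation of the other two variables given that the chosen ones vanish.

Let $i,j,k,l$ be distinct. Given $X_i=Y_i=0$, the pairs $(X_j,Y_j)$ and $(X_j,Y_k)$ have correlations $\rho$ and $-\rho/2$. Given $X_i=Y_j=0$, the triple $(X_j,X_k,X_l)$ is proportional to $(2\xi,\,-\xi+\sqrt3\zeta,\,-\xi-\sqrt3\zeta)$, where $\zeta$ is the coordinate of $x$ along $n_i\times n_j$. The triple $(Y_i,Y_k,Y_l)$ has the same form in $\xi',\zeta'$. The pair $(\zeta,\zeta')$ has variance $1$ and correlation $\rho$. The pair $(\xi,\xi')$ is independent of it, with variance $(1-t)/(1-t/9)$ and correlation $\rho/3$. Hence $(X_j,Y_i)$, $(X_k,Y_l)$, and $(X_k,Y_k)$ have correlations $r_1$, $-r_2$, and $r_3$, while $(X_j,Y_k)$ and $(X_k,Y_i)$ have correlation $-r_4$, where
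\[
r_1=\frac\rho3,\qquad r_2=\frac{2\rho}{3-t},\qquad r_3=\frac\rho2+\frac\rho{3-t},\qquad r_4=\rho\sqrt{\frac{1-t}{12(3-t)}}.
\]
Collecting terms,
\begin{equation}\label{Pprime}
2\pi^2P'=\frac{2\arcsin\rho-6\arcsin(\rho/2)}{\sqrt{1-t}}-\frac{\Theta}{\sqrt{9-t}},
\end{equation}
with $\Theta=2\arcsin r_1-4\arcsin r_2+6\arcsin r_3-12\arcsin r_4$.

For nonreal $\rho$, no $r_i$ is a real number of modulus at least $1$. Indeed $r_1,r_2,r_3$ preserve the upper and lower half-planes. The equation $r_4^2=\ell\ge1$ reads $t^2-(1+12\ell)t+36\ell=0$, which has only positive roots. So \eqref{Pprime}, with principal branches, continues the even function $P$ analytically to $t\in\mathbb C\setminus[1,\infty)$. The singularities of $P'$ on the cut are integrable, $P(1)=0$, and $P=O(\log^2|t|)$ at infinity. Deforming Cauchy's integral for $S=P/\sigma$ onto the cut gives
\begin{equation}\label{cut}
S_m=\frac1\pi\int_1^\infty\frac{\re P(\sqrt t+i0)}{\sqrt{t-1}}\,\frac{dt}{t^{m+1}}.
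\end{equation}

We bound the real part of \eqref{Pprime} at $\rho+i0$. For $1<\rho<\sqrt3$ we have $r_2,r_3>1$, and $r_4$ is imaginary. The real part is then
\[
-\frac{2\arccosh\rho}{\sqrt{\rho^2-1}}-\frac{\pi+2\arcsin(\rho/3)}{\sqrt{9-\rho^2}}\le-1.62-1.35=-2.97,
\]
because the first fraction is decreasing and the second is increasing. For $\rho>\sqrt3$, the first term of \eqref{Pprime} has real part at most $4\log\rho/\sqrt{\rho^2-1}<2$. On $(\sqrt3,3)$ we have $r_1>0$ and $r_2<-1$, so $-\re\Theta\le-2\pi+3\pi+6\pi=7\pi$. On $(3,\infty)$ all $r_i$ are real with $|r_i|\le\rho/2$, so $|\mathrm{Im}\,\Theta|\le24\log\rho\le12\rho$. Thus, for $\rho>1$,
\[
2\pi^2\re P'(\rho+i0)\le-2.97+\varepsilon(\rho),\qquad
\varepsilon(\rho)=\begin{cases}0,&\rho<\sqrt3,\\ 5+7\pi/\sqrt{9-\rho^2},&\sqrt3<\rho<3,\\ 5+12\rho/\sqrt{\rho^2-9},&\rho>3.\end{cases}
\]

Integrate this from $1$ and substitute in \eqref{cut}. Since $\sqrt t-1\ge(t-1)/(2\sqrt t)$, the constant contributes at most $-\frac{2.97}{4\pi^3}\mathrm B(\frac32,m)$. By log-convexity, $\mathrm B(\frac32,m)/\mathrm B(\frac32,m-\frac12)$ is at least its value $256/(105\pi)$ at $m=3$. So this contribution is at most $-0.058\lambda_m$.

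For the remainder we have $\int\varepsilon(\rho)\rho^{-7}d\rho<0.031+0.082+0.009<1/8$. The three numbers come from the constant $5$ and the two fractions. The middle one is obtained by splitting at $2$ and $5/2$, and bounding $(9-\rho^2)^{-1/2}$ on the first two pieces and $\rho^{-7}$ on the last. Exchanging the order of integration, and using $t-1\ge2t/3$ for $t\ge3$, we see that $\varepsilon$ contributes at most
\[
\frac{\sqrt{3/2}}{2\pi^3(m+\frac12)}\int_{\sqrt3}^\infty\varepsilon(\rho)\rho^{-2m-1}d\rho
\le\frac{\sqrt{3/2}}{56\pi^3}\,3^{3-m}\le0.012\lambda_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{first}]
Lemma~\ref{low} covers $m=1,2$. For $m\ge3$, Lemmas~\ref{rec}, \ref{Qbound}, and \ref{Sbound} give
\[
\frac{d_m}{\lambda_m}\le\frac{2m-1}{4(2m-3)}\cdot\frac{d_{m-1}}{\lambda_{m-1}}-\frac6\pi\Big(0.655+\frac{2N_m}{\lambda_m}\Big).
\]
For $m=3$, Lemma~\ref{low} bounds this by $-\frac5{12}(0.899)-\frac6\pi(0.405)<-1.1$. For $m\ge4$, by induction it is at most $-\frac14(1.1)-\frac6\pi(0.445)<-1.1$.
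\end{proof}

\subsection{Reversing the cubic coefficient}
The second scheme is built from the following rule for $x,y\in\R^3$. Alice takes $u=\sgn(x_i)e_i$, where $|x_i|$ is largest. Bob takes the unique $v\in\mathcal V$ with $v_j=\sgn(y_j)$ for $j\le3$. Then $AB=\sgn(x_i)\sgn(y_i)$.

This rule makes no error at $\rho=1$ even if one player's frame is moderately rotated. Let $\phi=(1+\sqrt5)/2$ and consider the orthogonal matrix
\[
R=\frac12\begin{pmatrix}\phi&1&-1/\phi\\-1/\phi&\phi&1\\1&-1/\phi&\phi\end{pmatrix}.
\]
Let $H_0$ be the correlation function of the rule applied to $(x,y)$, or equivalently to $(Rx,Ry)$. Let $H_1$ be that of the rule applied to $(x,Ry)$. By symmetry it is also that of $(Rx,y)$. As $\phi=1+1/\phi$, we have $H_0(1)=H_1(1)=1$.

The series $\sin(0.28\pi\rho^2)$ is admissible, because $\sinh(0.28\pi)<1$. By taking signs of the corresponding Gaussian pair, the players obtain $\epsilon,\epsilon'\in\{\pm1\}$, independent of $x,y$, with $\E[\epsilon\epsilon']=0.56t$. In the second scheme, Alice applies the rule to $x$ if $\epsilon=1$ and to $Rx$ otherwise. Bob applies it to $Ry$ if $\epsilon'=1$ and to $y$ otherwise. Their frames differ exactly when their signs agree, so
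\begin{equation}\label{second}
\tilde h=\frac{1+0.56t}2\,H_1+\frac{1-0.56t}2\,H_0,\qquad \tilde h(1)=1.
\end{equation}

\begin{proposition}\label{secondprop}
We have $\tilde d_1\le-0.0244$, $\tilde d_2\le1.7\lambda_2$, and $\tilde d_m\le2.5\lambda_m$ for all $m\ge3$.
\end{proposition}
\begin{proof}
Let $K=\{x:x_1\ge|x_2|,|x_3|\}$. Both $H_0$ and $H_1$ have the form $H=6\,\E[\one_K(x)\sgn\ip py]$, with $p=e_1$ and $p=(\phi,1,1/\phi)/2$ respectively.

Consider one of the four faces of $K$, and let $c$ be the inner product of $p$ with its inward unit normal. The face is a planar sector $\theta_-\le\theta\le\theta_+$, with angles measured from the projection of $p$ onto its plane. Here $|\theta_\pm|\le\pi/2$ and $\theta_+-\theta_-=\arccos\frac13$. Condition on $x$ lying in this plane and on $\ip py=0$. The coordinate of $x$ along the projection of $p$ then has variance $\chi^2=(1-t)/(1-c^2t)$, and the perpendicular coordinate is independent with variance $1$. So \eqref{price} gives
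\[
H'=\frac3{\pi^2}\sum_{\text{faces}}U,\qquad
U=c\,\frac{\arctan(\chi\tan\theta_+)-\arctan(\chi\tan\theta_-)}{\sqrt{1-c^2t}}.
\]
Put $\kappa_\pm=\pm c(1-c^2)\sin\theta_\pm\cos\theta_\pm$ and $\tau_\pm=1-(1-c^2)\cos^2\theta_\pm$. Differentiation shows that
\[
2(1-c^2t)\frac{dU}{dt}-c^2U=-\sum_\pm\frac{\kappa_\pm}{\sigma(1-\tau_\pm t)}.
\]
Write $1/(\sigma(1-\tau t))=\sum_m\omega_{2m}v_m(\tau)t^m$ and $U_m=\lambda_my_m$, with $\lambda_0=-1$. Then $v_0=1$, $y_0=-c\arccos\frac13$, and
\begin{equation}\label{yrec}
v_{m+1}(\tau)=1+\frac{2m+2}{2m+1}\,\tau v_m(\tau),\qquad
y_{m+1}=\frac{2m+1}{2m-1}\,c^2y_m-\sum_\pm\kappa_\pm v_m(\tau_\pm).
\end{equation}

For $H_0$, all four faces have $c^2=1/2$, $\kappa_\pm=1/6$, and $\tau_\pm=2/3$. Call their sequence $y^{(0)}$.

For $H_1$, the faces $x_1=x_2$ and $x_1=x_3$ contain the projection of $p$, so $\kappa_\pm>0$. They have $y_1=-0.14398\ldots$ and $y_1=-0.07059\ldots$, and hence $y_m<0$ for all $m\ge1$. The other two faces share the edge $(1,-1,-1)$, which is orthogonal to $p$ and so has $\kappa=0$. At the remaining edge, the face $x_1=-x_2$ has $(c^2,\kappa,\tau)=(\phi^4/8,\,-1/24,\,\phi^2/3)$, and the face $x_1=-x_3$ has $(c^2,\kappa,\tau)=(5/8,\,-\sqrt5/24,\,2/3)$. Call their sequences $y^{(1)}$ and $y^{(2)}$. From \eqref{yrec} we obtain the following values, rounded to three places.
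\[
\begin{array}{r|cc|rcc}
m&v_m(2/3)&v_m(\phi^2/3)&y^{(0)}_m&y^{(1)}_m&y^{(2)}_m\\\hline
1&2.333&2.745&0.102&1.018&0.701\\
2&3.074&4.194&-0.625&2.731&1.533\\
3&3.459&5.392&-1.545&4.074&1.883\\
4&3.636&6.378&-2.235&5.111&1.970\\
5&3.693&7.185&-2.649&5.896&1.922\\
6&3.686&7.840&-2.850&6.473&1.812\\
7&3.646&8.368&-2.912&6.881&1.682\\
8&3.593&8.789&-2.896&7.151&1.553\\
9&3.536&9.121&-2.839&7.310&1.434\\
10&3.482&9.379&-2.765&7.380&1.331\\
11&3.432&9.575&-2.689&7.379&1.244
\end{array}
\]
The following bounds hold at $m=11$ and are preserved by \eqref{yrec}, so they hold for all $m\ge11$:
\begin{equation}\label{inv}
\begin{gathered}
3\le v_m(2/3)\le3.5,\qquad 0\le v_m(\phi^2/3)\le12,\\
-2.8\le y^{(0)}_m\le-2,\qquad 0\le y^{(1)}_m\le8.2,\qquad 0\le y^{(2)}_m\le1.25.
\end{gathered}
\end{equation}

By \eqref{second},
\[
\tilde d_m=\tfrac12(H_1'+H_0')_m+0.28\,\frac{2m+1}{2m-1}\,(H_1'-H_0')_{m-1}.
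\]
To five places, $H_0'=1.05830+0.06193\,t+\cdots$ and $H_1'=0.85619+0.22868\,t+\cdots$. This gives $\tilde d_1<-0.0244$.

For $m\ge2$, put $Y_m=y^{(1)}_m+y^{(2)}_m$ and $\beta_m=0.28\,\frac{2m(2m+1)}{(2m-1)(2m-3)}$. Dropping the two negative faces of $H_1$, we get
\[
\frac{\tilde d_m}{\lambda_m}\le\frac3{\pi^2}\Big(\tfrac12Y_m+\beta_mY_{m-1}\Big)+\frac{12}{\pi^2}\Big(\tfrac12y^{(0)}_m-\beta_my^{(0)}_{m-1}\Big).
\]
Use the table for $m\le11$, and use \eqref{inv} with $\beta_m<0.348$ for $m\ge12$. The second parenthesis is always negative. The first is below $5.4$ for $m=2$, below $7.8$ for $3\le m\le11$, and below $8.1$ for $m\ge12$. Since $3/\pi^2<0.304$, the proposition follows.
\end{proof}

\subsection{Combining the two schemes}
The first scheme has a small positive cubic coefficient and negative higher coefficients. The second has a negative cubic coefficient, and its higher coefficients are small enough to be absorbed by the first.

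\mainthm*

\begin{proof}
Run the first scheme with probability $0.7$ and the second with probability $0.3$. The correlation function $0.7h+0.3\tilde h$ is odd and equals $1$ at $\rho=1$. Its coefficient of $\rho^{2m+1}$ is $(0.7d_m+0.3\tilde d_m)/(2m+1)$. By Propositions~\ref{first} and \ref{secondprop},
\[
0.7d_m+0.3\tilde d_m\le
\begin{cases}
0.00714-0.00732,&m=1,\\
(-0.629+0.51)\lambda_2,&m=2,\\
(-0.77+0.75)\lambda_m,&m\ge3.
\end{cases}
\]
All of these are negative, so Lemma~\ref{invert} gives a scheme with correlation function $\rho$. By Lemma~\ref{boxes}, it uses two parallel boxes and its outputs are uniformly distributed.
\end{proof}

\section{Discussion and open problems}
A PR box is a weaker resource than a bit of communication. Theorem~\ref{main} shows that for simulating all quantum correlators the two resources are nevertheless needed in the same quantity, as was already known for a maximally entangled pair of qubits. The proof also gives an inequality of Grothendieck type with constant one. For every real matrix $M$ and all unit vectors $a_i,b_j$,
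\[
\sum_{i,j}M_{ij}\ip{a_i}{b_j}\le\max_{u_i\in\mathcal U,\ v_j\in\mathcal V}\ \sum_{i,j}M_{ij}\ip{u_i}{v_j}.
\]

We do not know whether one message with three possible values suffices. That would strengthen Theorem~\ref{main}, since it amounts to restricting Alice to $\pm e_1,\pm e_2,\pm e_3$. Our second scheme obeys this restriction, but the first does not. It would also be interesting to determine the largest $\nu$ such that a single box can produce the correlation $\nu\ip ab$ in every dimension. The bound of V\'ertesi and Bene gives $\nu\le2\sqrt2/\pi$.

\begin{thebibliography}{99}
\bibitem{Bell64} J.~S. Bell. On the Einstein Podolsky Rosen paradox. \emph{Physics} 1:195--200, 1964.
\bibitem{BCT99} G.~Brassard, R.~Cleve, and A.~Tapp. Cost of exactly simulating quantum entanglement with classical communication. \emph{Phys. Rev. Lett.} 83:1874, 1999.
\bibitem{BMMN13} M.~Braverman, K.~Makarychev, Y.~Makarychev, and A.~Naor. The Grothendieck constant is strictly smaller than Krivine's bound. \emph{Forum Math. Pi} 1:e4, 2013.
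\bibitem{CGMP05} N.~J. Cerf, N.~Gisin, S.~Massar, and S.~Popescu. Simulating maximal quantum entanglement without communication. \emph{Phys. Rev. Lett.} 94:220403, 2005.
\bibitem{vD05} W.~van Dam. Implausible consequences of superstrong nonlocality. arXiv:quant-ph/0501159, 2005.
\bibitem{DLR05} J.~Degorre, S.~Laplante, and J.~Roland. Simulating quantum correlations as a distributed sampling problem. \emph{Phys. Rev. A} 72:062314, 2005.
\bibitem{GSV26} C.~de Gois, T.~S.~R. Santos, and C.~Vieira. Quantum communication and Bell nonlocality require infinite classical communication to simulate. arXiv:2609.04182, 2026.
\bibitem{KKLR09} M.~Kaplan, I.~Kerenidis, S.~Laplante, and J.~Roland. Non-local box complexity and secure function evaluation. arXiv:0903.2179, 2009.
\bibitem{Kri79} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} 31:16--30, 1979.
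\bibitem{PR94} S.~Popescu and D.~Rohrlich. Quantum nonlocality as an axiom. \emph{Found. Phys.} 24:379--385, 1994.
\bibitem{RT09} O.~Regev and B.~Toner. Simulating quantum correlations with finite communication. \emph{SIAM J. Comput.} 39:1562--1580, 2009.
\bibitem{TWB26} Z.~Tang, X.~Wang, and G.~Bai. Finite nonsignalling resources suffice to simulate entangled qubits. arXiv:2610.32319, 2026.
\bibitem{TB03} B.~F. Toner and D.~Bacon. Communication cost of simulating Bell correlations. \emph{Phys. Rev. Lett.} 91:187904, 2003.
\bibitem{Tsi87} B.~S. Tsirelson. Quantum analogues of the Bell inequalities. The case of two spatially separated domains. \emph{J. Soviet Math.} 36:557--570, 1987.
\bibitem{VB09} T.~V\'ertesi and E.~Bene. Lower bound on the communication cost of simulating bipartite quantum correlations. \emph{Phys. Rev. A} 80:062316, 2009.
\end{thebibliography}

\end{document}
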